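\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Inverse theorems for the large sieve over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $q$ be odd, and let $A\subseteq\F_q[X]$ consist of polynomials of degree at most $2r$ whose graphs together miss a proportion $\delta$ of $\F_q^2$. The large sieve gives $|A|\ll q^{r+1}$. We show that all but $O(q^{r+1-1/(8r+18)})$ elements of $A$ lie in at most $\log_2(1/\delta)$ quadratic images. This is the large-$q$ analogue, in even degree, of the inverse large sieve conjecture with a power saving. In degree two over a prime field $\F_p$ we reduce the exceptional set to $O(p(\log p)^2)$, which is best possible apart from the logarithms.
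\end{abstract}
\maketitle

\section{Introduction}
Write $A_p$ for the reduction modulo a prime $p$ of a set $A\subseteq[N]=\{1,\dots,N\}$. If every $A_p$ misses a fixed proportion of the residue classes, then the large sieve gives $|A|\le N^{1/2+o(1)}$, and the squares attain this exponent. Helfgott and Venkatesh \cite{HV} and Croot and Elsholtz (see \cite[Problem~7.4]{CL}) predicted that quadratic images are the only examples of nearly this size. One form of their prediction is as follows.

\begin{conjecture}\label{conj}
For every $\delta>0$ there is $c>0$ with the following property. If $A\subseteq[N]$ and $|A_p|\le(1-\delta)p$ for all primes $p\le\sqrt N$, then all but $O_\delta(N^{1/2-c})$ elements of $A$ lie in the images of $O_\delta(1)$ rational quadratics.
\end{conjecture}

Green and Harper \cite{GH} obtained power savings when the sets $A_p$ are additively structured, and proved stability results for sets already close to a quadratic. For $|A|\gg\sqrt N$ and $|A_p|\le p/2+O(1)$, Hanson \cite{Han} found $\gg\log N$ elements of $A$ on one quadratic. Croot, Mao, Pohoata and Yip \cite{CMPY} raised this to $\exp(c\sqrt{\log N/\log\log N})$, and determined the correct order of the exponent when only primes $p\le\frac14\log N$ are used. The preprint \cite{OAI} on Ostmann's problem avoids the conjecture and asserts no classification. The inverse theorems of \cite{HV,Wal}, extended to global fields in \cite{MPS}, require the reductions to have vanishing density.

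We study the problem for polynomials of fixed degree over a large finite field $\F=\F_q$, with $q$ odd. Let $V_d$ be the space of polynomials in $\F[X]$ of degree at most $d$. For $A\subseteq V_{2r}$ and $t\in\F$, let $A_t=\{a(t):a\in A\}$ be the reduction of $A$ modulo the prime $X-t$. We use only these linear primes, and only on average:
\begin{equation}\label{eq:hyp}
 \sum_{t\in\F}|A_t|\le(1-\delta)q^2 .
\end{equation}
The large sieve bound is then $|A|\ll_{r,\delta}q^{r+1}$. It is attained by the \emph{quadratic images}
\[
 Q(m,c)=\{m+cy^2:y\in V_r\},\qquad m\in V_{2r},\quad c\in\F^\times .
\]
Our first theorem proves the analogue of Conjecture~\ref{conj}. No structure is assumed of the sets $A_t$.

\begin{theorem}\label{thm:main}
Let $r\ge1$, $0<\delta<1$, and let $q$ be odd. If $A\subseteq V_{2r}$ satisfies \eqref{eq:hyp}, then all but
\[
 O_{r,\delta}\bigl(q^{\,r+1-1/(8r+18)}\bigr)
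\]
elements of $A$ lie in a union of at most $\log_2(1/\delta)$ quadratic images.
\end{theorem}

The number of images is sharp: a union of $J$ images with distinct $m$ satisfies \eqref{eq:hyp} with $\delta=2^{-J}-o(1)$.

The general inverse sieve problem asks for structure in much smaller sets, below the square root of the size of the ambient space. In degree two that square root is $q^{3/2}$. Over prime fields we pass it and reach the optimal exponent.

\begin{theorem}\label{thm:prime}
Let $q=p$ be an odd prime and $0<\delta<1$. If $A\subseteq V_2$ satisfies \eqref{eq:hyp}, then all but $O_\delta(p(\log p)^2)$ elements of $A$ lie in a union of at most $\log_2(1/\delta)$ quadratic images.
\end{theorem}

An exceptional set of order $p$ is necessary. Indeed, any $\lfloor(1-\delta)p\rfloor$ polynomials of the form $\lambda X$ satisfy \eqref{eq:hyp}, and a quadratic image contains at most two of them.

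Green and Harper also proposed a conjecture for two sets \cite[Conjecture~1.5]{GH}. We obtain the following counterpart, with a much smaller exceptional set.

\begin{corollary}\label{cor:two}
Put $q_*=q(\log q)^2$ if $r=1$ and $q$ is prime, and $q_*=q^{r+1-1/(8r+18)}$ otherwise. There is $C=C(r)$ with the following property. If $A,B\subseteq V_{2r}$ satisfy $|A_t|+|B_t|\le q+1$ for all $t\in\F$, and $n=\min(|A|,|B|)\ge Cq_*$, then there are quadratic images $Q_A,Q_B$ with
\[
 |A\setminus Q_A|+|B\setminus Q_B|\ll_r q^{r+1}/n .
\]
\end{corollary}

We do not prove Conjecture~\ref{conj} itself. Our arguments use the large field of constants, and they do not treat fixed $q$ or an odd bound on the degree.

\medskip\noindent\textbf{Notation.}
Implied constants may depend on $r$ and $\delta$, except in Section~\ref{sec:inc}. We may and do assume that $q$ is large in terms of these. We write $\E$ for a uniform average, and norms and inner products of functions on $\F$ use this average. We fix a nontrivial additive character $e$ of $\F$. Multiplicative characters vanish at $0$, and $\chi$ is the quadratic character.

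\medskip\noindent\textbf{Organization.}
After an outline in Section~\ref{sec:outline}, we bound the number of relevant images in Section~\ref{sec:heavy}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:general}. The incidence theorem of Section~\ref{sec:inc} is applied in Section~\ref{sec:prime} to prove Theorem~\ref{thm:prime}, and Corollary~\ref{cor:two} is deduced in Section~\ref{sec:two}.

\section{Outline of the proof}\label{sec:outline}
Let $f_t$ be the balanced function of $A_t$. The average $\E_tf_t(a(t))$ is large on $A$, so $|A|$ is controlled by its moment of order $2r+2$. We freeze two of the $2r+2$ evaluation points. The moment then splits into quadratic forms on hyperbolas, which we estimate together using the action of $\mathrm{PGL}_2(\F)$. This shows that only the translated characters $\psi(y-z)$ in $f_t$ matter. Orthogonality makes $z$ a polynomial in $t$, and Weil's bound makes $\psi$ quadratic. Translated characters also appear as the obstruction in \cite{OAI}, and we have borrowed from there the idea of keeping some moduli fixed while eliminating the others by Cauchy--Schwarz.

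In degree two, \eqref{eq:hyp} makes $\chi(\disc(a-b))$ biased on $A\times A$. A fourth moment leads to a character sum over a threefold. Square-root cancellation would bound this by $p^{3/2}$, but it is in fact $O(p)$ unless the four parabolas involved are degenerate or touch a common fifth. We count the latter quadruples by an incidence theorem in characteristic $p$, analogous to the real bounds of Wolff \cite{Wol} and Elekes and T\'oth \cite{ET}.

The incidence theorem is proved by finding a differential equation satisfied by every parabola with many tangencies. Interpolation with variables standing for derivatives appears in \cite{ESZ} and, with multiplicities, in list decoding \cite{BCPZZ}. The closest result we know is Lewko's Szemer\'edi--Trotter theorem in arbitrary fields \cite{Lew}. We use no result from these papers.

\section{Heavy quadratic images}\label{sec:heavy}
We need two standard tools. The first is Weil's bound \cite[Theorem~5.41]{LN}: if $\psi$ has order $d>1$, and $h\in\F[X]$ has $l$ distinct roots in $\overline\F$ and is not a constant multiple of a $d$th power, then $|\sum_t\psi(h(t))|\le(l-1)\sqrt q$.

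The second is almost orthogonality. If $\phi_1,\dots,\phi_J$ have norm at most $1$ and $|\ip{\phi_i}{\phi_j}|\le\epsilon$ for $i\ne j$, then their Gram matrix has norm at most $1+J\epsilon$, so
\begin{equation}\label{eq:bessel}
 \sum_j|\ip f{\phi_j}|^2\le(1+J\epsilon)\|f\|_2^2 .
\end{equation}
In particular, if all $|\ip f{\phi_j}|\ge\theta\|f\|_2>0$ and $\theta^2\ge2\epsilon$, then $J\le2/\theta^2$ and the sum is at most $2\|f\|_2^2$.

Write $G(A)=\{(t,a(t)):t\in\F,\ a\in A\}$, so that \eqref{eq:hyp} says $|G(A)|\le(1-\delta)q^2$.

\begin{lemma}\label{lem:heavy}
For every quadratic image $Q$ meeting $A\subseteq V_{2r}$,
\begin{equation}\label{eq:fill}
 |G(Q)\setminus G(A)|\le q^{r+2}/|A\cap Q| .
\end{equation}
There is $H=H(\delta)$ such that, if \eqref{eq:hyp} holds, at most $\log_2(1/\delta)$ quadratic images contain at least $Hq^r$ elements of $A$.
\end{lemma}

We call these images \emph{heavy}.

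\begin{proof}
Let $Q=Q(m,c)$ and $Y=\{y\in V_r:m+cy^2\in A\}$. The characters $y\mapsto e(by(t))$ with $b\ne0$ are distinct. By Cauchy--Schwarz and Parseval,
\[
 \sum_t\Bigl(\frac q{|Y_t|}-1\Bigr)\le\sum_t\sum_{b\ne0}|\E_{y\in Y}e(by(t))|^2\le\frac{q^{r+1}}{|Y|}.
\]
Thus $\sum_t(q-|Y_t|)\le q^{r+2}/|Y|$, which gives \eqref{eq:fill}.

Suppose that there are $J=\lfloor\log_2(1/\delta)\rfloor+1$ distinct heavy images $Q(m_j,c_j)$. If two $m_j$ coincide, the sets $G(Q(m_j,c_j))$ cover $\F^2$. Otherwise the values $m_j(t)$ are distinct for all but $O(1)$ points $t$, and by Weil's bound these sets miss $(2^{-J}+o(1))q^2$ points. Hence $\delta\le2^{-J}+J/H+o(1)$, which is false for large $H$.
\end{proof}

\section{A power saving in every even degree}\label{sec:general}
\subsection{A multilinear form}
Put $w=2r+2$. A \emph{system} is a family $f=(f_t)_{t\in\F}$ of real functions on $\F$ with mean zero and $\|f_t\|_2\ll1$ uniformly. Set
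\[
 Rf(a)=\E_tf_t(a(t)),\qquad g_t(b)=q^{-1/2}\sum_yf_t(y)e(-by).
\]
Then $g_t(0)=0$, $g_t(-b)=\overline{g_t(b)}$ and $\|g_t\|_2\ll1$. Define
\[
 \|f\|_*=\max_{t,z,\psi}\bigl|\E_b\,g_t(b)\psi(b)e(bz)\bigr|,
\]
where $\psi$ runs over all multiplicative characters. The expression being maximized equals $q^{-1/2}|f_t(z)|$ if $\psi$ is trivial, and $|\ip{f_t}{\psi(\cdot-z)}|$ otherwise.

Let $\gamma_t$ be the functional $a\mapsto a(t)$ on $V_{2r}$. Any $w-1$ of these are independent. By Lagrange interpolation, the relations among $w$ distinct ones are
\begin{equation}\label{eq:relation}
 \sum_{i=1}^w\frac h{D_i}\gamma_{t_i}=0,\qquad D_i=\prod_{j\ne i}(t_i-t_j),\quad h\in\F .
\end{equation}
Accordingly, put
\[
 \Lambda(f)=q^{-w-1}\sum_{t_1,\dots,t_w\text{ distinct}}\ \sum_h\prod_{i=1}^wg_{t_i}(h/D_i).
\]

\begin{lemma}\label{lem:moment}
If $\max_t\|f_t\|_\infty=o(\sqrt q)$, then $|Rf(a)|\ge\delta/4$ for only $O(q^r+q^{r+1}|\Lambda(f)|)$ elements $a\in V_{2r}$.
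\end{lemma}

\begin{proof}
Let $\Phi(a)=q^{-r-1}\sum\prod_{i=1}^{r+1}f_{t_i}(a(t_i))$, summed over distinct $t_i$. For each fixed $j\ge2$ we have $q^{-j}\sum_tf_t(a(t))^j=o(1)$. Newton's identities therefore give $|\Phi(a)|\gg1$ whenever $|Rf(a)|\ge\delta/4$.

Expand $\sum_a\Phi(a)^2$ over pairs of $(r+1)$-sets of points. Equal sets contribute $O(q^r)$. Distinct overlapping sets contribute zero, since the values of $a$ at any $w-1$ points are independent and uniform. Disjoint sets contribute $q^{r+1}\Lambda(f)$, by \eqref{eq:relation}.
\end{proof}

\subsection{Freezing two points}
Fix $s\ne s'$. Let $\Omega=\Omega_{s,s'}$ consist of the functionals $\xi=\sum_{u\in U}c_u\gamma_u$, where $U\subseteq\F\setminus\{s,s'\}$, $|U|=r$, and all $c_u\ne0$. This representation is unique. Put $v(\xi)=\prod_ug_u(c_u)$, so that $\sum_\xi|v(\xi)|^2\ll q^{2r}$. By \eqref{eq:relation},
\begin{equation}\label{eq:frozen}
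 \Lambda(f)=\frac{r!^2}{q^{2r+3}}\sum_{s\ne s'}\
 \sum_{\substack{\xi,\xi'\in\Omega,\ b,b'\ne0\\ \xi'-\xi=b\gamma_s+b'\gamma_{s'}}}
 v(\xi)\overline{v(\xi')}\,g_s(b)g_{s'}(b').
\end{equation}
For $\xi\in\Omega$ let $P=\prod_{u\in U}(X-u)$, and define
\[
 \kappa_\xi(s,s')=\sum_{u\in U}\frac1{c_uP'(u)^2}\Bigl(\frac1{s-u}-\frac1{s'-u}\Bigr)^2,\qquad
 \zeta(\xi)=\kappa_\xi(s,s')P(s)P(s'),\qquad \rho(\xi)=\frac{P(s')}{P(s)} .
\]

\begin{lemma}\label{lem:coords}
If $\xi,\xi'\in\Omega$ and $\xi'-\xi=b\gamma_s+b'\gamma_{s'}\ne0$, then $bb'\ne0$ and
\begin{equation}\label{eq:curve}
 \frac1{bP(s)^2}+\frac1{b'P(s')^2}+\kappa_\xi(s,s')=0 .
\end{equation}
Moreover, $\zeta(\xi')=\zeta(\xi)=:\zeta$, and
\[
 \rho(\xi')-\rho(\xi)=\zeta b,\qquad \rho(\xi')^{-1}-\rho(\xi)^{-1}=\zeta b' .
\]
\end{lemma}

\begin{proof}
The relation $\xi+b\gamma_s+b'\gamma_{s'}-\xi'=0$ is nontrivial, so it involves $w$ distinct points and has the form \eqref{eq:relation} with $h\ne0$. If $S$ is the polynomial attached to $\xi'$, then
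\[
 b=\frac h{(s-s')P(s)S(s)},\quad b'=\frac h{(s'-s)P(s')S(s')},\quad c_u=\frac h{(u-s)(u-s')P'(u)S(u)} .
\]
The expansion $S/P=1+\sum_uS(u)/(P'(u)(X-u))$ now gives
\[
 \kappa_\xi(s,s')=\frac{s'-s}h\Bigl(\frac{S(s)}{P(s)}-\frac{S(s')}{P(s')}\Bigr),
\]
which is \eqref{eq:curve}. Hence $\zeta(\xi)=(s'-s)(S(s)P(s')-S(s')P(s))/h$. This is unchanged when $P,S$ are exchanged and $h$ is negated, so it equals $\zeta(\xi')$. The last two identities follow by substitution.
\end{proof}

In the next two results we assume $q^{-1/8}\le\eta\le1$.

\begin{lemma}\label{lem:cycle}
Suppose that $\|f\|_*\ll\eta$ and $\|g_t\|_\infty\le1/\eta$ for all $t$. For $\lambda\in\F^\times$ let $M_\lambda$ be the Hermitian matrix with entries $g_s(x'-x)g_{s'}(\lambda/x'-\lambda/x)$, where $x,x'\in\F^\times$. Then the operator norms satisfy $\sum_\lambda\|M_\lambda\|^4\ll\eta^4q^5$.
\end{lemma}

\begin{proof}
For $\varphi\in\mathrm{PGL}_2(\F)$ define $M_\varphi$ in the same way, with $\varphi(x)$ in place of $\lambda/x$, on $\{x\in\F:\varphi(x)\ne\infty\}$. Each $\tr M_\varphi^4$ is nonnegative, and the $q^2$ maps $y_0+\lambda/(x-x_0)$ all give $M_\lambda$. Thus
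\begin{equation}\label{eq:pgl}
 q^2\sum_\lambda\|M_\lambda\|^4\le\sum_\varphi\tr M_\varphi^4
 =\sum_{x,y\in\F^4}\Gamma_s(x)\Gamma_{s'}(y)\,\#\{\varphi:\varphi(x_i)=y_i\text{ for all }i\},
\end{equation}
where $\Gamma_s(x)=\prod_{i\bmod4}g_s(x_{i+1}-x_i)$.

Adjacent entries of $x$ may be assumed distinct, and $y$ must have the same pattern of equalities as $x$. With exactly three distinct entries, $\sum|\Gamma_s|\ll q^3$ and $\varphi$ is unique. With two, $\sum|\Gamma_s|\ll q^2\eta^{-2}$ and there are $q-1$ maps. These patterns contribute $O(q^6+q^5\eta^{-4})=O(\eta^4q^7)$.

Two quadruples of distinct points are related by one map if their cross-ratios agree, and by none otherwise. Their contribution is therefore at most $q^6\sum_{\theta\ne0}|G_s(\theta)G_{s'}(\theta)|$, where
\[
 G_s(\theta)=q^{-2}\sum_{\substack{b_1+b_2+b_3+b_4=0\\ b_1b_3=\theta b_2b_4}}\ \prod_ig_s(b_i).
\]
By Cauchy--Schwarz it suffices to prove $\sum_\theta|G_s(\theta)|^2\ll\eta^4q$.

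Put $c(\psi,z)=\E_bg_s(b)\psi(b)e(bz)$ and $U(\psi)=\sum_z|c(\psi,z)|^4$. Since $c(\bar\psi,z)=\psi(-1)\overline{c(\psi,z)}$, we have $\sum_\theta G_s(\theta)\psi(\theta)=qU(\psi)$. By Parseval we must show $\sum_\psi U(\psi)^2\ll\eta^4$. Orthogonality gives
\begin{equation}\label{eq:design}
 \sum_z|c(\psi,z)|^2\ll1,\qquad \sum_\psi U(\psi)\le2\|g_s\|_2^4\ll1,
\end{equation}
the second because an unordered pair is determined by its sum and product.

Distinct functions $\psi(b)e(bz)$ have inner product at most $q^{-1/2}$ in modulus. By \eqref{eq:bessel}, the $\lceil\sqrt q\rceil$ largest coefficients $c(\psi,z)$ have square sum $O(1)$, so all the others satisfy $|c|^2\ll q^{-1/2}$. Split $U=U_1+U_2$ accordingly. Then $\sum_\psi U_1(\psi)\ll\eta^2$, while \eqref{eq:design} gives $U_2(\psi)\ll q^{-1/2}$ and $\sum_\psi U_2(\psi)^2\ll q^{-1/2}\le\eta^4$.
\end{proof}

\begin{proposition}\label{prop:uniform}
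Let $f$ be a system.
\begin{enumerate}[(i)]
\item If $\|g_t\|_1\ll\eta$ for all $t$, then $\Lambda(f)\ll\eta$.
\item If $\|f\|_*\ll\eta$ and $\|g_t\|_\infty\le1/\eta$ for all $t$, then $\Lambda(f)\ll\eta^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Use $2|v(\xi)v(\xi')|\le|v(\xi)|^2+|v(\xi')|^2$ and symmetry in \eqref{eq:frozen}. It is enough to show that, for fixed $\xi$, the sum $I$ of $|g_s(b)g_{s'}(b')|$ over the solutions of \eqref{eq:curve} is $O(\eta q^3)$.

Regard \eqref{eq:curve} as a graph on the pairs $(s,b)$ with $s\notin U$ and $b\ne0$. Its degrees are at most $q$. Two vertices with the same $s$ have no common neighbor. If $s_1\ne s_2$, then $\kappa_\xi(s_1,s')-\kappa_\xi(s_2,s')$ is a rational function of $s'$ of degree exactly $r$, because $q$ is odd. So any two vertices have at most $r$ common neighbors. Since $\sum_{s,b}|g_s(b)|^2\ll q^2$ and $\sum_{s,b}|g_s(b)|\ll\eta q^2$, Cauchy--Schwarz gives $I^2\ll q^2(q^3+\eta^2q^4)\ll\eta^2q^6$.

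(ii) Fix $s,s'$, and let $W(z)=\sum_{\zeta(\xi)=z}|v(\xi)|^2$. Given $U$ and all but one of the $c_u$, the value of $\zeta$ determines the last coefficient. Hence $W(z)\ll\eta^{-2}q^{2r-1}$.

The inner sum in \eqref{eq:frozen} splits into quadratic forms, one on each coset of the span of $\gamma_s,\gamma_{s'}$. By Lemma~\ref{lem:coords}, $\zeta$ is constant on the part of $\Omega$ in each coset. If $\zeta\ne0$, the coordinate $x=\rho/\zeta$ identifies the matrix of the form with a principal submatrix of $M_{\zeta^{-2}}$. If $\zeta=0$, neither $b$ nor $b'$ repeats along a row, so the absolute row sums, and hence the norm, are $O(q)$. By H\"older's inequality and Lemma~\ref{lem:cycle}, the inner sum is
\[
 \ll qW(0)+\Bigl(\sum_zW(z)\Bigr)^{3/4}\Bigl(\sum_{z\ne0}W(z)\|M_{z^{-2}}\|^4\Bigr)^{1/4}\ll\eta^{1/2}q^{2r+1}.
\]
Summing over $s,s'$ completes the proof.
\end{proof}

\subsection{From local characters to quadratic images}
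\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_t=1_{A_t}-|A_t|/q$, so that $Rf\ge\delta$ on $A$. Take $\eta=q^{-1/(4r+9)}$. We split $f$ into four systems.

Call $(t,\psi,z)$ \emph{large} if $\psi$ is nontrivial and $\alpha(t,\psi,z)=\ip{f_t}{\psi(\cdot-z)}$ has modulus at least $\eta$. By the evaluation of Jacobi sums, distinct functions $\psi(\cdot-z)$ have inner product at most $q^{-1/2}$ in modulus. By \eqref{eq:bessel}, for each $t$ there are $O(\eta^{-2})$ large triples, and over these
\begin{equation}\label{eq:alpha}
 \sum|\alpha|^2\ll1,\qquad\sum|\alpha|\ll1/\eta .
\end{equation}

Subtract from $f_t$ the terms $\alpha\psi(\cdot-z)$ of the large triples. These terms are closed under conjugation, so the remainder $f'$ is a system, and $\|f'\|_*\ll\eta+q^{-1/2}/\eta\ll\eta$. Write $f'=f^{(1)}+f^{(2)}$, where the transform $g^{(1)}_t$ retains the values of $g'_t$ of modulus greater than $1/\eta$. Then $\|g^{(1)}_t\|_1\ll\eta$. Hence both parts have $\|\cdot\|_*\ll\eta$, and in particular supremum $O(\eta\sqrt q)$. By Proposition~\ref{prop:uniform}, both have $\Lambda\ll\eta^{1/2}$.

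For a character $\psi$ and $m\in V_{2r}$, call $\{(t,\psi,m(t)):t\in\F\}$ a \emph{family}. While some family contains at least $\eta^wq$ of the remaining large triples, remove these and their conjugates. This uses $J\ll\eta^{-w-2}$ families. Let $f^{(3)}$ be the sum of the terms of the remaining triples, and $f^{(4)}$ that of the removed ones. Then $f=\sum_if^{(i)}$, so each $a\in A$ has $|Rf^{(i)}(a)|\ge\delta/4$ for some $i$.

The transform of $\psi(\cdot-z)$ is a unimodular multiple of $\bar\psi(b)e(-bz)$. Expand $\Lambda(f^{(3)})$ over $w$-tuples of triples $(t_i,\psi_i,z_i)$. The sum over $h$ is $O(\sqrt q)$ unless $\prod\psi_i$ is trivial and $\sum z_i/D_i=0$. The latter condition says that the points $(t_i,z_i)$ lie on the graph of some $m\in V_{2r}$. In this exceptional case the first $w-1$ triples determine a family containing the last one. Thus \eqref{eq:alpha} gives
\[
 \Lambda(f^{(3)})\ll\eta^{-w}q^{-1/2}+\eta^{1-w}\eta^w\ll\eta .
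\]
By Lemma~\ref{lem:moment}, the cases $i=1,2,3$ account for $O(\eta^{1/2}q^{r+1})$ elements of $A$.

Finally, $f^{(4)}_t(y)=\sum_{j\le J}\alpha_j(t)\psi_j(y-m_j(t))$, where $\sum_j\|\alpha_j\|_2^2\ll1$. If $|Rf^{(4)}(a)|\ge\delta/4$, then for some $j$ the polynomial $h=a-m_j$ satisfies
\begin{equation}\label{eq:corr}
 |\E_t\,\alpha_j(t)\psi_j(h(t))|\gg J^{-1/2}\|\alpha_j\|_2>0 .
\end{equation}
Let $\psi_j$ have order $d$, and write $h=ch_0y^d$ with $h_0$ monic and free of $d$th powers. By Weil's bound, functions $\psi_j(h(t))$ with different $h_0$ have inner product $O(q^{-1/2})$. Since $J=o(\sqrt q)$, \eqref{eq:bessel} shows that \eqref{eq:corr} allows only $O(J)$ choices of $h_0$.

Each choice gives $O(q^r)$ polynomials $h\in V_{2r}$, unless $d=2$ and $h_0=1$. In that case $a$ lies in one of the two images $Q(m_j,c)$, and these contain $O(q^r)$ elements of $A$ unless they are heavy. The number of elements of $A$ outside the heavy images is therefore
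\[
 \ll\eta^{1/2}q^{r+1}+J^2q^r\ll q^{r+1-1/(8r+18)} .
\]
Lemma~\ref{lem:heavy} completes the proof.
\end{proof}

\section{An incidence theorem}\label{sec:inc}
Let $\K$ be algebraically closed of odd characteristic $p$. In this section $V_2$ is taken over $\K$. Let $(a,b)$ be the symmetric bilinear form on $V_2$ with $(a,a)=\disc a$. On $\K\times V_2\times\K$ put
\[
 \ip{(x,a,z)}{(x',a',z')}=xz'+x'z-2(a,a'),
\]
and let $\X\subset\PP^4$ be the smooth quadric of isotropic points. The map $a\mapsto(1,a,\disc a)$ identifies $V_2$ with the complement of a tangent hyperplane section of $\X$, and then
\[
 \ip ab=\disc(a-b).
\]
Thus orthogonality means tangency of parabolas, possibly at infinity.

A \emph{line} will mean a line contained in $\X$. Two distinct points of $\X$ are orthogonal exactly when they lie on a line. For a line $\ell$ we have $\ell^\perp\cap\X=\ell$. This has the following consequences.
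\begin{enumerate}[(Q1)]
\item A point of $\X\setminus\ell$ is orthogonal to exactly one point of $\ell$. In particular, two points other than $m$ on different lines through $m$ are not orthogonal.
\item An irreducible curve in $\X$ which is not a line lies in $b^\perp$ for at most two $b\in\X$. This applies to the smooth conic $b^\perp\cap b'^\perp\cap\X$, when $b,b'\in\X$ are not orthogonal.
\end{enumerate}
For a finite set $B\subset\X$ and $m\in\X$, let
\[
 N_B(m)=\min_{\ell\ni m}|(B\cap m^\perp)\setminus\ell| .
\]
Call $m$ \emph{$k$-rich} if $N_B(m)\ge k$. Let $T(B)$ count the ordered orthogonal pairs of distinct points of $B$.

\begin{theorem}\label{thm:inc}
There is an absolute constant $C$ with the following property. Let $B\subset\X$ and $|B|\le n$.
\begin{enumerate}[(i)]
\item If no line contains more than $s$ points of $B$, then $T(B)\ll n^{3/2}+ns+n^2/p$.
\item If $k\ge C(1+n/p)$, then there are $O(n^3/k^4+n^2/k^2)$ points that are $k$-rich.
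\end{enumerate}
\end{theorem}

\subsection{Polynomial solutions of a differential equation}
For $F\in\K[t,Y,Z,W]$ and $a\in V_2$ write $F[a]=F(t,a(t),a'(t),a'')\in\K[t]$. Say that $F$ has \emph{bidegree at most} $(D,d)$ if its total degree in $t,Y,Z$ is at most $D$ and its degree in $W$ is at most $d$. Then $\deg F[a]\le2D$.

\begin{lemma}\label{lem:ode}
Let $1\le d\le D<p/2$, and let $F\ne0$ have bidegree at most $(D,d)$. The solutions $a\in V_2$ of $F[a]=0$ lie in the union of a surface of degree at most $2d$, a curve of degree $O(Dd)$, and $O(D^2d)$ points.
\end{lemma}

\begin{proof}
Bidegrees add under multiplication. It therefore suffices to treat irreducible $F$, dropping the condition $1\le d\le D$, and to prove the bounds $2d$, $O(D(d+1))$ and $O(D^2(d+1))$.

The substitution $a=Y+Z(X-t)+\frac12W(X-t)^2$ is a change of coordinates between $(t,Y,Z,W)$ and $(t,a)$. Differentiation in $t$ with $a$ fixed is $\partial=\partial_t+Z\partial_Y+W\partial_Z$, so $\partial^jF$ has bidegree at most $(D,d+j)$. Write $F=\sum_{i\le2D}t^iF_i(a)$.

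If $\partial F=0$, then $F=F_0(a)$ because $2D<p$. Write the top homogeneous part of $F_0$ as $\disc^j\cdot S$ with $\disc\nmid S$. Since $\disc a=Z^2-2YW$ and $S((X-t)^2)\ne0$, this part has degree $j+\deg S$ in $W$. Hence $\deg F_0\le2d$, as required.

Now suppose $\partial F\ne0$. If $F\in\K[t]$ there are no solutions. Otherwise $F$ and $\partial F$ are coprime over $\K(t)$, since $\partial F$ has smaller degree in $t$ in the coordinates $(t,a)$. Their common zeros in affine $3$-space over $\K(t)$ form a union of irreducible curves $\Gamma$. Each solution gives a point on one of these curves at which every $\partial^jF$ vanishes.

Compactify by $(Y,Z)\in\PP^2$ and $W\in\PP^1$. Let $e_1(\Gamma),e_2(\Gamma)$ be the degrees of $\Gamma$ against the two hyperplane classes. Let $\mu(\Gamma)$ be the length of $\mathcal O/(F,\partial F)$, where $\mathcal O$ is the local ring of the ambient space at the generic point of $\Gamma$. By B\'ezout's theorem,
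\begin{equation}\label{eq:bezout}
 \sum_\Gamma\mu(\Gamma)e_1(\Gamma)\le D(2d+1),\qquad\sum_\Gamma\mu(\Gamma)e_2(\Gamma)\le D^2 .
\end{equation}

Suppose first that some $\partial^jF$ does not vanish identically on $\Gamma$, and take $j$ least. We use a device from multiplicity estimates in transcendence theory. The ideals $(F,\dots,\partial^iF)\mathcal O$, $1\le i\le j$, increase strictly, because an equality would give a proper $\partial$-stable ideal containing $F$. Thus $j\le\mu(\Gamma)+1$. Intersecting with $\partial^jF=0$, we see that $\Gamma$ carries at most $De_1+(d+\mu+1)e_2$ solutions. By \eqref{eq:bezout}, such curves carry $O(D^2(d+1))$ solutions in total.

Suppose instead that all $\partial^jF$ vanish on $\Gamma$. As $2D<p$, so do all the $F_i$. These have no common factor, so their zero set has dimension at most one, and $\Gamma$ is the base change of a curve in $V_2$ defined over $\K$. Since $t$ is transcendental, at each place of this curve the pole order of $Y=a(t)$ is the largest pole order of a coefficient of $a$. Its degree in $V_2$ is therefore $e_1(\Gamma)$, and \eqref{eq:bezout} bounds the total degree.
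\end{proof}

\subsection{Interpolation}
If $m$ is $k$-rich, list the lines through $m$ by decreasing number of points of $B\setminus\{m\}$, and assign them alternately to two classes. This gives sets
\begin{equation}\label{eq:classes}
 B_1(m),B_2(m)\subseteq(B\cap m^\perp)\setminus\{m\},\qquad|B_i(m)|\ge k/2,
\end{equation}
such that no line through $m$ meets both.

\begin{proposition}\label{prop:interp}
Theorem~\ref{thm:inc}(ii) holds if $T(B)\le C_1(n^2/k+nk)$, with constants depending on $C_1$.
\end{proposition}

\begin{proof}
We may assume $k\le n$. It suffices to bound the size of an arbitrary finite set $\mathcal R$ of $k$-rich points.

\emph{Case 1: $k^2\le1000n$.} Here we use only that $k\ge100$, that $T(B)\ll n^2/k$, and that $n/k$ is at most a sufficiently small multiple of $p$. After an orthogonal transformation, $B\cup\mathcal R\subset V_2$. After a substitution $a\mapsto X^2a(t_0+1/X)$, which preserves discriminants, these polynomials have distinct coefficients of $X^2$. Any two of them that are orthogonal then differ by some $c(X-u)^2$.

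Let $D=\lceil Ln/k\rceil$, with $L\ge1000$ a large constant, and $d=\lceil3D/k\rceil\le4D/k$. We may assume $2D<p$. We seek $F\ne0$ of bidegree at most $(D,d)$ with two properties.
\begin{enumerate}[(a)]
\item For each $b\in B$, the polynomial $F[b+c(X-u)^2]$ vanishes to order $d$ at $t=u$, identically in $u$ and $c$.
\item For each line $\{b+c(X-u)^2:c\in\K\}$ with $s\ge2$ points of $B$, the same polynomial vanishes to order $sd$ at $t=u$, identically in $c$.
\end{enumerate}
The coefficient of $(t-u)^j$ has degree at most $2D$ in $u$ and at most $d+j$ in $c$. So there are $O(nDd^2+T(B)d^2)$ linear conditions on at least $D^3d/6$ unknowns. The ratio is $O(n/(kD)+T(B)/(kD^2))$, which is less than $1$ for large $L$. Hence $F$ exists.

Different lines through $m\in\mathcal R$ correspond to different $u$. Thus $F[m]$ has at least $kd>2D$ zeros with multiplicity, and $F[m]=0$. Apply Lemma~\ref{lem:ode}, and take the resulting surface $\Sigma$ to be reduced. Its singular points lie on a curve of degree $O(d^2)$, which we add to the curve given by the lemma.

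Consider an irreducible component of that curve, of degree $\gamma$. By (Q1) and (Q2), each rich point on it lies in $b^\perp$ for at least $k-2$ points $b\in B$ such that $b^\perp$ does not contain the component. Each such $b^\perp$ meets it in at most $2\gamma$ points. So the whole curve contains $O(Dd\cdot n/k)=O(D^2d)$ rich points.

Next let $m\in\mathcal R$ be a smooth point of $\Sigma$, and shrink the sets \eqref{eq:classes} to size $l=\lceil k/2\rceil$. Each $(b,b')\in B_1(m)\times B_2(m)$ gives a conic $b^\perp\cap b'^\perp\cap\X$ through $m$. The cones $b^\perp\cap\X$ and $b'^\perp\cap\X$ have different tangent planes at $m$, so one of them, say the first, is transverse to $\Sigma$ there. Its intersection with $\Sigma$ has only one component through $m$. If the conic lies in $\Sigma$, it is this component, and then $b$ determines $b'$ by (Q2). Hence at least $l^2-2l\gg k^2$ pairs give conics not contained in $\Sigma$. Each such conic meets $\Sigma$ in $O(d)$ points, so the number of these $m$ is $O(dn^2/k^2)$.

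Altogether $|\mathcal R|\ll D^2d\ll n^3/k^4$.

\emph{Case 2: $k^2>1000n$.} Keep each point of $B$ independently with probability $\varrho=1000n/k^2$, obtaining $B'$. Note that $\varrho k\ge1000$. By \eqref{eq:classes} and Chebyshev's inequality, each $m\in\mathcal R$ is $(\varrho k/4)$-rich for $B'$ with probability at least $9/10$. By Markov's inequality there is a choice for which half of $\mathcal R$ has this property, $|B'|\le10\varrho n$, and $T(B')\le10\varrho^2T(B)$.

With $n'=10\varrho n$ and $k'=\varrho k/4$ we have $k'^2\le1000n'$, $T(B')\ll n'^2/k'$ and $n'/k'=40n/k$. Case~1 gives $|\mathcal R|\ll n'^3/k'^4\ll n^2/k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
(i) Put $k=T(B)/(4n)$. We may assume that $k$ exceeds $\sqrt n$ and a large multiple of $1+n/p$. Proposition~\ref{prop:interp} then applies, with $C_1=4$, at every level $2^jk$, $j\ge0$. Thus
\[
 T(B)\le\sum_{b\in B}(s+N_B(b))\le ns+nk+O(n^2/k)\le ns+\tfrac14T(B)+O(n^{3/2}).
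\]

(ii) Assume $k\le n$, and put $s=10(n/k+k)$. While some line contains more than $s$ remaining points of $B$, delete those points. At most $\frac1{10}\min(k,n/k)$ lines are used. By (Q1) each contains at most $n/k$ points that are $k$-rich, giving $O(n^2/k^2)$ in all. Every other $k$-rich point is still $(k/2)$-rich for the remaining set $B'$. By (i), $T(B')\ll n^2/k+nk$, so Proposition~\ref{prop:interp} applies.
\end{proof}

\section{The optimal exponent in degree two}\label{sec:prime}
Let $q=p$, and let $A\subseteq V_2$ satisfy \eqref{eq:hyp}. We regard $A$ as a subset of $\X$, with $\K=\overline\F_p$. For $B\subseteq A$, Cauchy--Schwarz gives at least $|B|^2/(1-\delta)$ solutions of $a(t)=b(t)$ with $a,b\in B$ and $t\in\F$. If $a\ne b$, there are at most $1+\chi(\disc(a-b))$ such $t$. Therefore
\begin{equation}\label{eq:bias}
 \sum_{a,b\in B}\chi(\ip ab)\ge\frac\delta2|B|^2\qquad(B\subseteq A,\ |B|\ge2p/\delta).
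\end{equation}

\subsection{A complete character sum}
For nonzero isotropic vectors $a_1,\dots,a_4\in\F_p^5$ put
\[
 S=S(a_1,\dots,a_4)=\sum_{x\in\X(\F_p)}\ \prod_{i=1}^4\chi(\ip x{a_i}).
\]

\begin{lemma}\label{lem:sum}
Suppose that $\ip{a_1}{a_2}\ne0$.
\begin{enumerate}[(i)]
\item If the $a_i$ span a space of dimension at least three, then $S\ll p^2$.
\item If $a_1,a_2,a_3$ are pairwise nonorthogonal, and no point of $\X(\K)$ is orthogonal to all four $a_i$, then $S\ll p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the evaluation of Gauss sums,
\[
 \sum_{\ip xx=0}e(\ip xv)=p^41_{v=0}+\epsilon p^2\chi(\ip vv),
\]
where $|\epsilon|=1$. Put $g_{ij}=\ip{a_i}{a_j}$ and $v=\sum y_ia_i$. Then $\ip vv=2(\kappa+y_4\lambda)$, where
\[
 \kappa=g_{12}y_1y_2+g_{13}y_1y_3+g_{23}y_2y_3,\qquad\lambda=g_{14}y_1+g_{24}y_2+g_{34}y_3 .
\]
Expand each factor of $S$ in additive characters, and use $\sum_{y_4}\chi(y_4)\chi(\kappa+y_4\lambda)=\chi(\lambda)(p1_{\kappa=0}-1)$. We obtain
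\[
 (p-1)|S|\le p^2\#\{y\in(\F^\times)^4:v=0\}+\Bigl|\sum_{y\in\F^3}\chi(y_1y_2y_3\lambda)\Bigr|
 +p\Bigl|\sum_{y\in\F^3,\ \kappa=0}\chi(y_1y_2y_3\lambda)\Bigr| .
\]
In case (i) each term is trivially $O(p^3)$.

In case (ii) the Gram matrix $(g_{ij})$ is nonsingular. Otherwise the orthogonal complement of the $a_i$ would be an isotropic point or have dimension at least two, and in either case would meet $\X(\K)$. So the first term vanishes. The second is $O(p^2)$, by expanding $\chi(\lambda)$ in additive characters.

For the third, parametrize the relevant points of $\kappa=0$ by
\[
 y=c\,(g_{23}z_2z_3,\ g_{13}z_1z_3,\ g_{12}z_1z_2),\qquad c\in\F^\times,
\]
where $z$ runs over the projective line $z_1+z_2+z_3=0$ with $z_1z_2z_3\ne0$. The summand becomes $\chi$ of a binary quadratic form in $z$. This form has nonzero discriminant, since $\det(g_{ij})\ne0$ says that $\lambda=0$ is a line not tangent to $\kappa=0$. The sum over $z$ is thus $O(1)$, and the third term is $O(p^2)$.
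\end{proof}

\subsection{Finding a hyperplane}
\begin{lemma}\label{lem:lines}
Let $B\subset\X$ have $n$ points, and choose a line $\ell(b)$ through each $b\in B$. If $\ell(b),\ell(b')$ are distinct and meet for at least $\beta n^2$ ordered pairs, then some hyperplane contains at least $\beta^2n/2$ points of $B$.
\end{lemma}

\begin{proof}
We may assume that no line is chosen $\beta^2n/2$ or more times. By Cauchy--Schwarz there are at least $\beta^2n^3$ triples in which $\ell(b)$ meets both $\ell(b')$ and $\ell(b'')$. At most $\beta^2n^3/2$ of them have $\ell(b')=\ell(b'')$. So some two distinct lines are both met by $\ell(b)$ for at least $\beta^2n/2$ points $b$. If the two lines are skew, these $b$ lie in their span. If they meet at $m$, these $b$ lie in $m^\perp$.
\end{proof}

\begin{proposition}\label{prop:hyperplane}
If $B\subseteq A$ and $p(\log p)^2\le|B|\le p(\log p)^3$, then some hyperplane contains $\gg|B|/(\log p)^2$ points of $B$.
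\end{proposition}

\begin{proof}
Put $s=4\sqrt p/\delta$. While some line contains more than $s$ remaining points of $B$, remove them. Replace $B$ by the larger of the removed and remaining sets, and write $n=|B|$.

\emph{Case 1: $B$ is a disjoint union of sets $B_i\subseteq\ell_i$, with distinct lines $\ell_i$ and $|B_i|>s$.} By (Q1), the pairing between two skew lines is nondegenerate. The corresponding matrix $\chi(\ip ab)$ therefore has orthogonal rows of length $\sqrt p$. So skew lines $\ell_i,\ell_j$ contribute at most $(p|B_i||B_j|)^{1/2}\le\frac\delta4|B_i||B_j|$ to \eqref{eq:bias}. Pairs on one line contribute zero. Hence Lemma~\ref{lem:lines} applies with $\beta=\delta/4$.

From now on no line contains more than $s$ points of $B$, so $T(B)\ll n^{3/2}$. Put $\beta=c/\log p$ and $k_0=L\sqrt{n/\beta}$, where $c=c(\delta)$ is small and $L$ is a large absolute constant. For $k=2^jk_0$, $j\ge0$, let $\M_k=\{m:k\le N_B(m)<2k\}$. This set is finite by Theorem~\ref{thm:inc}.

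\emph{Case 2: $M=|\M_k|\ge\beta n^2/k^2$ for some such $k$.} Write $\M=\M_k$ and $\nu=Mk/(4n)$. If $\nu$ is below a suitable absolute constant, then $k\gg\beta n$, and any $m^\perp$ with $m\in\M$ will do. Otherwise $\nu\ge C(1+M/p)$, because $k/(n/p)\to\infty$. Applying Theorem~\ref{thm:inc}(ii) to $\M$ at dyadic levels gives
\[
 \sum_{b\in B}N_\M(b)\le n\nu+O\Bigl(\frac{M^3}{\nu^3}+\frac{M^2}\nu\Bigr)
 \le Mk\Bigl(\frac14+O\Bigl(\frac n{\beta k^2}\Bigr)\Bigr)\le\frac{Mk}2 .
\]
Let $\ell(b)$ attain the minimum defining $N_\M(b)$, and put $u(m)=\#\{b:m\in\ell(b)\}$. There are at least $Mk$ orthogonal pairs in $B\times\M$, so $\sum_{m\in\M}u(m)\ge Mk/2$. The number of pairs with $\ell(b),\ell(b')$ distinct and meeting is then at least
\[
 \sum_{m\in\M}u(m)(u(m)-s)\ge Mk^2/8\ge\beta n^2/8 .
\]
Lemma~\ref{lem:lines} gives the required hyperplane.

\emph{Case 3: $|\M_k|<\beta n^2/k^2$ for all such $k$.} We derive a contradiction. Let $E\subseteq B^2$ consist of the nonorthogonal pairs that do not lie in $m^\perp$ for any $k_0$-rich $m$. For small $c$,
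\[
 |B^2\setminus E|\le n+T(B)+\sum_k(3k)^2|\M_k|\le\delta^2n^2/8 .
\]
Put $\Psi(x)=\sum_{(a,b)\in E}\chi(\ip xa\ip xb)$. By \eqref{eq:bias} and Cauchy--Schwarz, $\sum_{x\in B}\Psi(x)\ge\delta^2n^3/8$. A second application gives
\begin{equation}\label{eq:lower}
 n^5\ll\sum_{x\in\X(\F_p)}\Psi(x)^2=\sum_{(a_1,a_2),(a_3,a_4)\in E}S(a_1,a_2,a_3,a_4).
\end{equation}

Quadruples with $\{a_1,a_2\}=\{a_3,a_4\}$ contribute $O(n^2p^3)$. Lemma~\ref{lem:sum}(i) applies to all the others. A quadruple with no three pairwise nonorthogonal entries splits into two orthogonal pairs, so there are $O((n+T(B))^2)=O(n^3)$ of these. By Lemma~\ref{lem:sum}(ii), the right side of \eqref{eq:lower} is therefore
\begin{equation}\label{eq:upper}
 \ll n^2p^3+n^3p^2+n^4p+p^2I,
\end{equation}
where $I$ counts the quadruples in $E^2$ that have three pairwise nonorthogonal entries and lie in $m^\perp$ for some $m\in\X$.

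For such an $m$ let $\ell_m$ attain the minimum defining $N=N_B(m)$, and put $s_m=|B\cap\ell_m|$. Then $N<k_0$. Each pair in $E$ has a point off $\ell_m$, so $m$ accounts for $O(N^4+s_m^2N^2)$ quadruples. Put $K=C(1+n/p)$, and divide the points $m$ into three classes.
\begin{enumerate}[(a)]
\item Suppose $s_m>N$. By (Q1), the values $N_B(m)$ with $\ell_m$ equal to a given line have sum at most $n$. Since $s_m\ge2$, the contribution is $O(T(B)nk_0)=O(n^3\log p)$.
\item Suppose $s_m\le N<K$. Three pairwise nonorthogonal points span a nondegenerate space, so they are orthogonal to only two points $m$. The contribution is $O(n^3K)$.
\item Suppose $s_m\le N$ and $K\le N<k_0$. By Theorem~\ref{thm:inc}(ii), the contribution is $O(n^3\log p+n^2k_0^2)=O(n^3\log p)$.
\end{enumerate}
Thus $I\ll n^4/p$, and \eqref{eq:lower} and \eqref{eq:upper} give $n\ll p$. This is false for large $p$.
\end{proof}

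\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Suppose that more than $C_0p(\log p)^2$ elements of $A$ lie outside the heavy images, where $C_0=C_0(\delta)$ is large. By Proposition~\ref{prop:hyperplane}, a set $B$ of $\gg C_0p$ of these elements lies in a hyperplane $v^\perp$. Since $B$ consists of rational points, we may take $v\in\F_p^5$. We show that $|B|\ll p$, which contradicts the choice of $C_0$. Lemma~\ref{lem:heavy} then proves the theorem.

Suppose that $v$ is not isotropic. Then $v^\perp$ is a nondegenerate space of dimension four, and the Fourier transform of its isotropic cone is constant on nonisotropic vectors. Expanding $\chi$ in additive characters shows that $\sum_x\chi(\ip xa\ip xb)=0$ for distinct $a,b\in B$, where $x$ runs over the at most $(p+1)^2$ points of $\X(\F_p)\cap v^\perp$. By Cauchy--Schwarz, the left side of \eqref{eq:bias} is at most $(p+1)|B|$. Hence $|B|\ll p$.

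Suppose that $v\in\X\setminus V_2$. Then the differences of elements of $B$, viewed as binary quadratic forms, have a common root $u\in\PP^1(\F)$. So $a(t)=b(t)$ has at most $|B|^2+p|B|$ solutions with $t\ne u$. By \eqref{eq:hyp} it has at least $(1-1/p)^2|B|^2/(1-\delta)$. Again $|B|\ll p$.

Finally, suppose that $v=m\in V_2$. Then $\disc(b-m)=0$ for all $b\in B$, so $B$ lies in the two images $Q(m,c)$. As $B$ meets no heavy image, $|B|\le2Hp$.
\end{proof}

\section{The two-set result}\label{sec:two}
The following deduction is in the spirit of the stability theorem of \cite{GH}.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
We have $|G(A)|+|G(B)|\le q(q+1)$, so we may assume $|G(A)|\le q(q+1)/2$. Theorem~\ref{thm:main} or~\ref{thm:prime}, with $\delta=1/3$, gives one image $Q_A$ with $|A\cap Q_A|\ge n/2$. By \eqref{eq:fill},
\[
 |G(A)\cap G(Q_A)|\ge\tfrac12q(q+1)-2q^{r+2}/n .
\]
Hence $|G(B)|\le\frac23q^2$, and the same inequality holds for $B$ and some image $Q_B$. It follows that $|G(A)\setminus G(Q_A)|\le4q^{r+2}/n$.

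Let $j=|A\setminus Q_A|$. By Weil's bound, the graph of each of these $j$ polynomials has at least $q/3$ points outside $G(Q_A)$. Two graphs share at most $2r$ points. Cauchy--Schwarz now gives
\[
 (jq/3)^2\le\frac{4q^{r+2}}n\,(jq+2rj^2).
\]
Since $n\ge Cq^r$ with $C$ large, we obtain $j\ll q^{r+1}/n$. The same argument applies to $B$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and K. Z. Zheng, preprint on algorithmic list decoding of Reed--Solomon codes up to capacity, 2026.
\bibitem{CL} E. Croot and V. F. Lev, \emph{Open problems in additive combinatorics}, in Additive Combinatorics, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 207--233.
\bibitem{CMPY} E. Croot, J. Mao, C. Pohoata and C. H. Yip, \emph{A sharp inverse theorem for the quadratic large sieve}, arXiv:2607.15311.
\bibitem{ET} G. Elekes and C. D. T\'oth, \emph{Incidences of not-too-degenerate hyperplanes}, Proc. 21st Symposium on Computational Geometry, 2005, 16--21.
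\bibitem{ESZ} J. S. Ellenberg, J. Solymosi and J. Zahl, \emph{New bounds on curve tangencies and orthogonalities}, Discrete Analysis (2016).
\bibitem{GH} B. Green and A. J. Harper, \emph{Inverse questions for the large sieve}, Geom. Funct. Anal. 24 (2014), 1167--1203.
\bibitem{Han} B. Hanson, \emph{Additive correlation and the inverse problem for the large sieve}, Math. Proc. Cambridge Philos. Soc. 168 (2020), 211--217.
\bibitem{HV} H. A. Helfgott and A. Venkatesh, \emph{How small must ill-distributed sets be?}, in Analytic Number Theory: Essays in Honour of Klaus Roth, Cambridge Univ. Press, 2009, 224--234.
\bibitem{Lew} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge Univ. Press, 1997.
\bibitem{MPS} J. M. Menconi, M. Paredes and R. Sasyk, \emph{The inverse sieve problem for algebraic varieties over global fields}, arXiv:1907.02049.
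\bibitem{OAI} OpenAI, \emph{The additive indecomposability of the primes}, preprint, September 2026.
\bibitem{Wal} M. N. Walsh, \emph{The inverse sieve problem in high dimensions}, Duke Math. J. 161 (2012), 2001--2022.
\bibitem{Wol} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. 10 (2000), 1237--1288.
\end{thebibliography}
\end{document}
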